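\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{An Elementary Construction of the Meromorphic Solution\\
of the Degenerate Third Painlev\'e Equation\\ Vanishing at the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Kitaev's theorem on the existence and
uniqueness of the odd meromorphic solution of dP3 with $u(0)=0$. The solution is
constructed in the whole plane from one contraction estimate and one B\"acklund
transformation. The Painlev\'e property is not used.

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 34M55; 33E17; 34M05
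\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the degenerate third Painlev\'e equation (dP3),
\begin{gather}\label{eq:dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}
+\frac1\tau\big({-}8\epsilon u^2+2ab\big)+\frac{b^2}{u},
\qquad u=u(\tau),
\end{gather}
with complex parameters $\epsilon$, $a$, $b$ such that $\epsilon b\neq0$. The
origin is a fixed singular point, at which a generic solution branches.
Motivated by work of B.I.~Suleimanov on self-focusing~\cite{S}, A.V.~Kitaev
\cite[Theorem~2.7]{K} proved that for $a\notin i\mathbb Z$ there is exactly one
odd solution which is meromorphic in $\mathbb C$ and vanishes at $\tau=0$. The
same theorem says that oddness need not be assumed unless
$a\in i(\mathbb Z+1/2)$, and it gives the Taylor series of the solution. Our aim
is a simpler proof of all these assertions, which are collected in
Theorem~\ref{th:main} below.

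The proof in \cite{K} has four steps: an analysis of the parity of the formal
series; a contraction argument for $|a|<1$; an estimate of the Taylor
coefficients for the other values of $a$, based on the asymptotics of three
convolution sums; and an appeal to the Painlev\'e property, which carries the
solution from a neighbourhood of the origin to the plane. The later study of the
one-parameter family at $a=\pm i/2$ by Kitaev and A.~Vartanian \cite{KV2023} also
proceeds by coefficient estimates followed by the Painlev\'e property. The local
steps can be shortened by the classical theory of Briot and Bouquet~\cite{BB},
but this leaves the last step untouched. That step is the deepest one: it rests
on a global theorem about all solutions of the equation, whose proof is a
substantial piece of analysis (see \cite{GLS,HL} for such theorems).

Here a single estimate yields both the local and the global statement. We write
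the B\"acklund transformation $a\to a-i$ as a first-order system for two
neighbouring solutions and solve this system in a disc of explicit radius. When
$a$ is replaced by $a-in$, the radius tends to infinity with $n$. The inverse
transformation is rational in the solution and its derivative, so it brings us
back from $a-in$ to $a$ at the cost of introducing only poles. Hence the original
solution is meromorphic in arbitrarily large discs. The only general facts needed
are the contraction principle and the identity theorem.

The B\"acklund transformation is due to V.I.~Gromak~\cite{G}. Its
differential-difference forms, to which our system is equivalent, are given in
\cite[Section~6.1]{KV2004} and \cite[Section~2]{KV2025}; in the latter paper it
serves to transfer small-$\tau$ asymptotics from one value of $a$ to another.
For the sixth Painlev\'e equation, K.~Kaneko~\cite{Kaneko} showed that B\"acklund
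transformations permute the solutions meromorphic at the fixed singular points.
The growth of the natural scale of $\tau$ for large real $a$ is visible in
\cite[Section~3]{K}, and continuation by a functional equation is a classical
device, familiar from the Gamma function. The contribution of this note is to
combine this device with an estimate uniform along the sequence $a-in$. We have
not seen this argument elsewhere.

Section~\ref{sec:local} contains three short lemmas, and
Section~\ref{sec:global} deduces the theorem from them.
Section~\ref{sec:exceptional}, which is not needed for the proof, shows that the
restrictions $a\notin i\mathbb Z$ and $b\neq0$ cannot be dropped.

\section{Solution in a neighbourhood of $\tau=0$}\label{sec:local}

Introduce the variables
\begin{gather}\label{eq:change}
\nu=ia,\qquad x=-i\epsilon b\tau^2,\qquad v=-\frac{ib\tau}{2u},\qquad
\delta=x\frac{{\rm d}}{{\rm d}x}=\frac\tau2\,\frac{{\rm d}}{{\rm d}\tau}.
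\end{gather}
Throughout, $\delta\ln v$ stands for $\delta v/v$. After multiplication by
$\tau^2/u$, equation~\eqref{eq:dp3} becomes
$4\delta^2\ln u=-8\epsilon\tau u+2ab\tau/u+b^2\tau^2/u^2$. Since $b\tau/u=2iv$
and $2\epsilon\tau u=x/v$, it is equivalent to
\begin{gather}\label{eq:E}
\delta^2\ln v=v(v-\nu)+\frac xv.\tag{${\rm E}_\nu$}
\end{gather}
The function $u$ is odd if and only if $v$ is even in $\tau$, that is, if and only
if $v$ is a function of $x$.

We start with uniqueness.

\begin{Lemma}\label{lem:unique}
A solution $u$ of equation~\eqref{eq:dp3}, meromorphic near $\tau=0$, vanishes at
this point if and only if $v$ is holomorphic there and $v(0)=\nu\neq0$.
Equation~\eqref{eq:E} has at most one such solution $v$ if $2\nu\notin\mathbb Z$,
and at most one such even solution if $\nu\notin\mathbb Z$.
\end{Lemma}

\begin{proof}
Let $u(0)=0$. The function $\delta\ln v$ is holomorphic at $\tau=0$, so
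$\delta^2\ln v$ vanishes there, and so does $x/v=2\epsilon\tau u$. Hence
$v(v-\nu)\to0$ as $\tau\to0$, which means that $v$ has no pole at the origin and
$v(0)\in\{0,\nu\}$. But $1/v=2iu/(b\tau)$ is holomorphic, so $v(0)=\nu\neq0$. The
converse is clear from~\eqref{eq:change}.

Let $v$ and $\tilde v$ be two different solutions of this kind, and write
$v-\tilde v=c\tau^k+O\big(\tau^{k+1}\big)$ with $c\neq0$ and $k\geq1$.
Subtracting their equations gives
\begin{gather*}
\delta^2\ln\frac{v}{\tilde v}
=(v-\tilde v)\Big(v+\tilde v-\nu-\frac{x}{v\tilde v}\Big).
\end{gather*}
The coefficients of $\tau^k$ on the two sides are $ck^2/(4\nu)$ and $c\nu$. Thus
$2\nu=\pm k$ is an integer. If $v$ and $\tilde v$ are both even, then $k$ is even
and $\nu$ is an integer.
\end{proof}

The next lemma is Gromak's transformation in the variables~\eqref{eq:change}.

\begin{Lemma}\label{lem:backlund}
If nonzero meromorphic functions $f$ and $g$ satisfy the system
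\begin{gather}\label{eq:system}
\delta f=f(f-\nu)+\frac xg,\qquad \delta g=g(\nu+1-g)-\frac xf,
\end{gather}
then $f$ solves $({\rm E}_\nu)$ and $g$ solves $({\rm E}_{\nu+1})$.
\end{Lemma}

\begin{proof}
Put $h=x/(fg)$. Then
\begin{gather}\label{eq:fgh}
\delta\ln f=f-\nu+h,\qquad \delta\ln g=\nu+1-g-h,\qquad \delta\ln h=g-f.
\end{gather}
The first two equations are system~\eqref{eq:system}, and the third follows from
them because $\delta\ln(fgh)=1$. Differentiating once more, we obtain
\begin{align*}
\delta^2\ln f&=\delta f+\delta h=f(f-\nu+h)+h(g-f)=f(f-\nu)+x/f,\\
\delta^2\ln g&=-\delta g-\delta h=g(g-\nu-1+h)+h(f-g)=g(g-\nu-1)+x/g.\qedhere
\end{align*}
\end{proof}

We now solve system~\eqref{eq:system}, keeping track of the size of the disc.

\begin{Lemma}\label{lem:existence}
For $\nu\notin\mathbb Z$ put
\begin{gather*}
d=\operatorname{dist}(\nu,\mathbb Z),\qquad m=\min\{|\nu|,|\nu+1|\},\qquad
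R_\nu=d^2m/8.
\end{gather*}
System~\eqref{eq:system} has a solution holomorphic in the disc $|x|<R_\nu$ with
$f(0)=\nu$ and $g(0)=\nu+1$.
\end{Lemma}

\begin{proof}
In terms of $p=f-\nu$ and $q=g-\nu-1$ the system takes the form
\begin{gather}\label{eq:fixed}
p=(\delta-\nu)^{-1}\Big(p^2+\frac{x}{\nu+1+q}\Big),\qquad
q=-(\delta+\nu+1)^{-1}\Big(q^2+\frac{x}{\nu+p}\Big).
\end{gather}
We work in the Banach algebra of power series $\sum_{k\geq0}c_kx^k$ with finite
norm $\sum_{k\geq0}|c_k|R_\nu^k$. The two inverse operators in~\eqref{eq:fixed}
divide $c_k$ by $k-\nu$ and by $k+\nu+1$, so their norms are at most $1/d$.

Let $B$ be the closed set of pairs $(p,q)$ with $p(0)=q(0)=0$ and
$\max\{\|p\|,\|q\|\}\leq d/4$, with the metric given by this maximum norm. Since
$d\leq m$, the geometric series shows that on $B$ the norms of $(\nu+p)^{-1}$ and
$(\nu+1+q)^{-1}$ are at most $1/(m-d/4)\leq4/(3m)$. Therefore the right-hand
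sides of~\eqref{eq:fixed}, which vanish at $x=0$, have norms at most
\begin{gather*}
\frac1d\Big(\frac{d^2}{16}+\frac{4R_\nu}{3m}\Big)=\frac d{16}+\frac d6<\frac d4.
\end{gather*}
By the identities $s^2-t^2=(s+t)(s-t)$ and $s^{-1}-t^{-1}=(t-s)s^{-1}t^{-1}$,
their Lipschitz constants on $B$ are at most
\begin{gather*}
\frac1d\Big(\frac d2+\frac{16R_\nu}{9m^2}\Big)=\frac12+\frac{2d}{9m}<1.
\end{gather*}
So they define a contraction of $B$ into itself, and its fixed point is the
required solution.
\end{proof}

\section{Meromorphic continuation}\label{sec:global}

For $\nu\notin\mathbb Z$ denote by $v_\nu(x)$ the function $f$ of
Lemma~\ref{lem:existence}. By Lemmas~\ref{lem:backlund} and~\ref{lem:unique}, it
is the only solution of~\eqref{eq:E} which is holomorphic in $x$ at the origin and
takes the value $\nu$ there.

\begin{Proposition}\label{prop:global}
For every $\nu\notin\mathbb Z$ the function $v_\nu$ extends to a solution
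of~\eqref{eq:E} meromorphic in~$\mathbb C$.
\end{Proposition}

\begin{proof}
The function $g$ of Lemma~\ref{lem:existence} solves $({\rm E}_{\nu+1})$ and has
$g(0)=\nu+1$, so $g=v_{\nu+1}$ near $x=0$. The second equation of
system~\eqref{eq:system} now gives
\begin{gather}\label{eq:step}
v_\nu=\frac{x}{v_{\nu+1}(\nu+1-v_{\nu+1})-\delta v_{\nu+1}}.
\end{gather}
The denominator is not identically zero, since it equals $x/v_\nu$ near the
origin. Consequently, if $v_{\nu+1}$ extends meromorphically to a disc centred at
the origin, then so does $v_\nu$.

For each $n\geq1$ the function $v_{\nu+n}$ is holomorphic in the disc
$|x|<R_{\nu+n}$. Applying the previous observation $n$ times, we see that $v_\nu$
is meromorphic in this disc. An integer shift of $\nu$ does not change $d$, so
\begin{gather*}
R_{\nu+n}\geq\frac{d^2}{8}(n-|\nu|)\to\infty\qquad\text{as}\quad n\to\infty.
\end{gather*}
By the identity theorem these extensions agree with one another and
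satisfy~\eqref{eq:E}.
\end{proof}

Returning to the function $u$, we obtain Kitaev's theorem. In \cite{K} it is
stated with the normalization $\epsilon=1$.

\begin{Theorem}\label{th:main}
Let $\epsilon b\neq0$ and $a\notin i\mathbb Z$. Equation~\eqref{eq:dp3} has
exactly one odd solution which is meromorphic in $\mathbb C$ and vanishes at
$\tau=0$. If, in addition, $a\notin i(\mathbb Z+1/2)$, then no other meromorphic
solution, odd or not, vanishes at $\tau=0$. Near the origin this solution is given
by the convergent series
\begin{gather}\label{eq:taylor}
u(\tau)=-\frac{b}{2a}\,\tau\left(1+\sum_{n=1}^\infty u_{2n}(a)
\Big(\frac{\epsilon b}{a}\tau^2\Big)^n\right),
\end{gather}
where the coefficients $u_{2n}=u_{2n}(a)$ are determined by $u_0=1$ and
\begin{gather}\label{eq:recurrence}
\big(a^2+n^2\big)u_{2n}
=\sum_{\substack{j+k+l=n-1\\ j,k,l\geq0}}u_{2j}u_{2k}u_{2l}
-\sum_{1\leq j<n/2}(n-2j)^2u_{2j}u_{2(n-j)},\qquad n\geq1.
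\end{gather}
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:global}, the function
\begin{gather*}
u(\tau)=-\frac{ib\tau}{2v_{ia}\big({-}i\epsilon b\tau^2\big)}
\end{gather*}
is an odd meromorphic solution with $u(0)=0$. Both uniqueness assertions follow
from Lemma~\ref{lem:unique}.

To find the Taylor series, put $y=\nu/v_\nu$ and $z=-x/\nu=\epsilon b\tau^2/a$.
Then $u=-b\tau y/(2a)$, the function $y$ is holomorphic at $z=0$ with $y(0)=1$,
and equation~\eqref{eq:E} becomes
\begin{gather*}
y\,\delta^2y-(\delta y)^2+a^2(y-1)=zy^3,\qquad \delta=z\frac{{\rm d}}{{\rm d}z}.
\end{gather*}
Write $y=\sum_{n\geq0}u_{2n}z^n$. The coefficient of $z^n$ in
$y\,\delta^2y-(\delta y)^2$ is
\begin{gather*}
\sum_{j+k=n}\big(k^2-jk\big)u_{2j}u_{2k}
=\sum_{0\leq j<n/2}(n-2j)^2u_{2j}u_{2(n-j)}.
\end{gather*}
Separating the term with $j=0$ gives~\eqref{eq:recurrence}.
\end{proof}

\begin{Remark}
If the terms containing $u_0$ are taken out of the triple sum,
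relation~\eqref{eq:recurrence} turns into the recurrence by which $u_{2n}(a)$ is
defined in \cite[Section~2]{K}. In particular,
\begin{gather*}
u_2=\frac1{a^2+1},\qquad u_4=\frac{3}{(a^2+1)(a^2+4)}.
\end{gather*}
\end{Remark}

\section{Exceptional values of the parameters}\label{sec:exceptional}

The following fact is stated in \cite[Remark~2.8]{K}, where it is derived from
monodromy theory and generating functions. It also follows from
system~\eqref{eq:system}.

\begin{Proposition}\label{prop:none}
If $\epsilon b\neq0$ and $a\in i\mathbb Z$, then no solution of
equation~\eqref{eq:dp3} is holomorphic at $\tau=0$ and vanishes there.
\end{Proposition}

\begin{proof}
The case $a=0$ is contained in Lemma~\ref{lem:unique}, and
equation~\eqref{eq:dp3} is invariant under $(a,b)\to(-a,-b)$. So it suffices to
show that there is no integer $\nu\geq0$ for which $({\rm E}_{\nu+1})$ has a
solution $g$, holomorphic at $\tau=0$, with $g(0)=\nu+1$. Suppose otherwise, and
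take the least such $\nu$. The function $h=\nu+1-g-\delta\ln g$ is holomorphic
and vanishes at $\tau=0$, and $({\rm E}_{\nu+1})$ can be written as
\begin{gather}\label{eq:h}
\delta h=gh-x/g.
\end{gather}
The coefficients of $\tau$ in~\eqref{eq:h} give $(\nu+1/2)h'(0)=0$. Thus
$h=cx+O\big(\tau^3\big)$, and the coefficients of $x$ give $\nu(\nu+1)c=1$. Hence
$\nu\geq1$, and $f=x/(gh)$ is holomorphic at $\tau=0$ with $f(0)=\nu$. The
definition of $h$ and equation~\eqref{eq:h} are the last two equations
of~\eqref{eq:fgh}, and the first one follows from $fgh=x$. By
Lemma~\ref{lem:backlund}, $f$ solves $({\rm E}_\nu)$, contrary to the minimality
of $\nu$.
\end{proof}

\begin{Remark}
Two points in the wording of \cite[Theorem~2.7]{K} have to be read in context.
First, the resonant values are printed once as $a=i(n+1)/2$. This is a misprint
for $a=i(n+1/2)$, the form used in the preceding sentence of that theorem; by
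Proposition~\ref{prop:none}, the values $a\in i\mathbb Z$ cannot be included.
Second, the condition $b\neq0$ is implicit there. For $b=0$ the
series~\eqref{eq:taylor} is identically zero and uniqueness fails, because
$u=-C\tau/\big(\epsilon(1-C\tau^2)^2\big)$ solves equation~\eqref{eq:dp3} for
every $C\neq0$.
\end{Remark}

\end{document}
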